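\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\gtg}{\mathfrak g}
\newcommand{\gtsl}{\mathfrak{sl}}
\newcommand{\gtgl}{\mathfrak{gl}}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vep}{\varepsilon}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Vertex representations of $\cD Y_{\hbar}(\gtg)$ at arbitrary level}
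\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The centrally extended Yangian double, with $\hbar$ a nonzero number, is
bosonized for every symmetrizable Kac--Moody algebra and every complex level.
In finite and in simply laced types, every irreducible Yangian module with
rational highest weight is realized inside the Fock space.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

The Yangian double is a deformation of the enveloping algebra of a loop
algebra, attached to rational $R$-matrices. Its central extension
$\cD Y_{\hbar}(\gtg)$ was introduced by Iohara and Kohno \cite{IK} for
$\gtg=\gtgl_2,\gtsl_2$ and by Khoroshkin \cite{Kh}. Theorem 3.1 of \cite{IK}
realizes it at level $1$ on a bosonic Fock space, in analogy with \cite{FJ}.
Level $1$ realizations have since been given for $\gtgl_N$ \cite{Io}, for
simply laced Kac--Moody algebras \cite{GRW},\cite{KL}, for types $B,C,D$
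\cite{JYL} and for $\gtgl_{m|n}$ \cite{XLZ}. At a general level, free field
realizations are known in type $A$ \cite{Ko},\cite{HZD},\cite{DHHZ}. The
passage to other Lie algebras and the construction of free field realizations
are among the problems raised in \cite{IK}. In \cite[\S2]{GRW} it is suggested
that extending the construction given there beyond the simply laced case would
require different defining relations. In this article we construct vertex
representations for \emph{every symmetrizable Kac--Moody algebra $\gtg$ at every
level $\kappa\in\nc$}, with the usual relations.

The idea is to think of the level as the length of a path. At level $1$ the
product $X^+(u)X^-(v)$ has poles at the two ends of the segment
$0\le (u-v)/\hbar\le1$. If we put several segments in a row and add their
vertex operators, the inner poles cancel. To reach an arbitrary $\kappa$ we let
the path run from $0$ to $+\infty$ and return from $\kappa-\infty$ to $\kappa$.
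The resulting series converge once Gaussian weights are inserted, and these
weights do not disturb the cancellation. This gives closed formulas, uniform in
$\gtg$ and $\kappa$, which depend on an arbitrary rational highest weight
$\varphi$ (Theorem \ref{main}). They use infinitely many bosons, and $\hbar$
must be a nonzero number. When a finite path is available they reduce to finite
sums, which also make sense for formal $\hbar$ (Corollary \ref{finite}). For a
class of $\gtg$ containing all finite and all simply laced types, we prove that
the Yangian generates from the vacuum exactly the irreducible module of highest
weight $\varphi$ (Theorem \ref{simple}).

Several ingredients have predecessors. Finite sums of vertex operators with
cancelling poles arise from the Drinfel'd coproduct \cite{DM}, and sums of
vertex operators for short roots are classical \cite{GNOS}. The two halves of
our path were suggested by the embedding of a quantum double into two
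Heisenberg doubles \cite{Ka}. The reduction of Serre relations to zeros of
correlation functions is due to \cite{En},\cite{DJ} in the trigonometric case.
The proof of Theorem \ref{simple} borrows the idea of right-negative monomials
from \cite{FM}.

Section 2 recalls the algebra and proves a residue formula for its Serre
relations. Section 3 contains the bosonization and the study of the Yangian
submodule. In Section 4 we comment on what remains open.

\section{The algebra $\cD Y_{\hbar}(\gtg)$}

Let $(A_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\gtg$, where $I$
is a finite ordered set. Choose positive rational numbers $d_i$ such that
$d_{ij}=\frac12d_iA_{ij}$ is symmetric. Thus $d_{ii}=d_i$. We use the
presentation of \cite[Definition 3.1]{GRW}, with the central element set equal
to $\kappa\in\nc$.

\begin{defn}
The algebra $\cD Y_{\hbar}(\gtg)$ of level $\kappa$ has generators
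$x^\pm_{i,n},h_{i,n}$ $(i\in I,\ n\in\nz)$. In terms of the currents
\begin{gather*}
X_i^\pm(u)=\sum_{n\in\nz}x^\pm_{i,n}u^{-n-1},\\
H_i^+(u)=1+\hbar\sum_{n\ge0}h_{i,n}u^{-n-1},\qquad
H_i^-(u)=1-\hbar\sum_{n<0}h_{i,n}u^{-n-1},
\end{gather*}
and with $x=u-v$, the relations are
\begin{gather}
[H_i^\pm(u),H_j^\pm(v)]=0,\label{R1}\\
\bigl(x^2-\hbar^2(d_{ij}-\tfrac\kappa2)^2\bigr)H_i^+(u)H_j^-(v)
=\bigl(x^2-\hbar^2(d_{ij}+\tfrac\kappa2)^2\bigr)H_j^-(v)H_i^+(u),\label{R2}\\
(x\pm\tfrac\kappa2\hbar\mp d_{ij}\hbar)H_i^+(u)X_j^\pm(v)
=(x\pm\tfrac\kappa2\hbar\pm d_{ij}\hbar)X_j^\pm(v)H_i^+(u),\label{R3}\\
(x\mp d_{ij}\hbar)H_i^-(u)X_j^\pm(v)=(x\pm d_{ij}\hbar)X_j^\pm(v)H_i^-(u),
\label{R4}\\
(x\mp d_{ij}\hbar)X_i^\pm(u)X_j^\pm(v)=(x\pm d_{ij}\hbar)X_j^\pm(v)X_i^\pm(u),
\label{R5}\\
[X_i^+(u),X_j^-(v)]=\frac{\delta_{ij}}{\hbar}
\bigl\{\delta(u,v+\kappa\hbar)H_i^+(v+\tfrac\kappa2\hbar)
-\delta(u,v)H_i^-(v)\bigr\},\label{R6}\\
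\sum_{\pi\in S_{r+1}}[X_i^\pm(u_{\pi(1)}),[\cdots,
[X_i^\pm(u_{\pi(r+1)}),X_j^\pm(v)]\cdots]]=0\quad(i\ne j,\ r=-A_{ij}).
\label{R7}
\end{gather}
Here $\delta(u,v)=\sum_{n\in\nz}u^{-n-1}v^n$, and shifted arguments are
expanded in nonnegative powers of the shift.
\end{defn}

For $\gtg=\gtsl_2$ and $d_1=1$, the substitution
$E(u)=X^+(u+\frac\kappa4\hbar)$, $F(u)=X^-(u-\frac\kappa4\hbar)$ gives the
relations of \cite{IK}. All nonzero numerical values of $\hbar$ give isomorphic
algebras, by rescaling the $n$-th modes by $\hbar^n$. \emph{From now on
$\hbar=1$}, except in Corollary \ref{finite}.

Let $Y$ be the subalgebra generated by the modes with $n\ge0$. The elements
$h_{i,n}$ and $\Res_u(u\mp\frac\kappa2)^nX_i^\pm(u)$ $(n\ge0)$ satisfy
Drinfel'd's relations \cite{Dr}, so $Y$ is a quotient of the Yangian of $\gtg$.
A vector has \emph{highest weight} $\varphi=(\varphi_i)_{i\in I}$ if it is
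killed by all $x^+_{i,n}$ $(n\ge0)$ and $H_i^+(u)$ acts on it by
$\varphi_i(u)$. We call $\varphi$ \emph{rational} if each $\varphi_i$ is a
rational function with $\varphi_i(\infty)=1$.

To verify \eqref{R7} we need a rational counterpart of the identities in
\cite{En},\cite{DJ}. Integrals $\oint$ are taken over circles centered at $0$
in the variables $u_k$, with a factor $1/2\pi\sqrt{-1}$ for each variable. The
notation $|u|\gg|v|$ means that $|u|-|v|$ exceeds a sufficiently large constant.

Fix $r\in\nz_{\ge0}$, a real number $d\neq0$ and a point $v$, and write
$u_k=v+d(\zeta_k-\frac r2)$. Let $N(\zeta_1,\dots,\zeta_n)$ be symmetric, and
holomorphic when all $u_k$ lie in an annulus about $0$ that extends
sufficiently far on both sides of $v$. Set
$\Delta=\prod_{k<l}\frac{\zeta_k-\zeta_l}{\zeta_k-\zeta_l-1}$ and
\[
I_n(N)=\sum_{s=0}^n(-1)^{n-s}\binom ns\oint
\frac{N\,\Delta\;d\zeta_1\cdots d\zeta_n}
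{\zeta_1\cdots\zeta_s\,(\zeta_{s+1}-r)\cdots(\zeta_n-r)},
\]
where the $s$-th integral is over
$|u_1|\gg\dots\gg|u_s|\gg|v|\gg|u_{s+1}|\gg\dots\gg|u_n|$.

\begin{lemma}\label{serre}
$I_{r+1}(N)=N(0,1,\dots,r)$.
\end{lemma}

\begin{proof}
For $p+k=n$ and a function $G$ of $k$ variables, put
\[
[p;G]=\oint N(0,\dots,p-1,\zeta_1,\dots,\zeta_k)\,G\,\Delta
\prod_{l=1}^k\frac{(\zeta_l-p+1)\,d\zeta_l}{(\zeta_l-r)(\zeta_l+1)},
\]
integrated over $|v|\gg|u_1|\gg\dots\gg|u_k|$. We take $G$ in the tensor
algebra generated by the functions $y(\zeta)=1$ and $e_p(\zeta)=1/(\zeta-p)$,
and write tensor products by juxtaposition.

If $G=(\zeta_l-\zeta_{l+1}-1)G'$ with $G'$ symmetric in $\zeta_l,\zeta_{l+1}$,
then $[p;G]=0$: the two circles can be merged, and the integrand is
antisymmetric. Taking $G'=e_pe_p$ and $G'=e_pe_{p-1}+e_{p-1}e_p$, we see that
we may compute modulo the two-sided relations
\[
ye_p-e_py=e_p^2,\qquad e_{p-1}^2+e_p^2=2e_{p-1}e_p .
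\]
By induction on $k$ they give
\begin{equation}\label{powers}
ye_p^k-e_p^ky=ke_p^{k+1},\qquad
e_{p-1}^{k+1}=(k+1)e_{p-1}e_p^k-ke_p^{k+1}.
\end{equation}
We claim that
\begin{equation}\label{claim}
I_n=\sum_{p=0}^nc_{n,p}\,[p;e_p^{n-p}],\qquad
c_{n,p}=\binom np\prod_{l=p}^{n-1}(l-r).
\end{equation}
This is clear for $n=0$. By Pascal's rule, $I_{n+1}$ is obtained from $I_n$ by
adding an outermost variable $\zeta$, and subtracting the result of adding an
innermost one. The new factors are symmetric in the old variables, so
\eqref{claim} can be applied to the old variables. An innermost variable turns
$[p;G]$ into $[p;Gy]$. An outermost variable comes with the factor
\[
\frac1\zeta\prod_{l=0}^{p-1}\frac{\zeta-l}{\zeta-l-1}
\prod_{l=1}^k\frac{\zeta-\zeta_l}{\zeta-\zeta_l-1}
=\frac1{\zeta-p}\prod_{l=1}^k\frac{\zeta-\zeta_l}{\zeta-\zeta_l-1}.
\]
Shrinking its circle across $\zeta=p$ gives $[p+1;G]+[p;f_pG]$, where
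\[
f_p=\frac{(\zeta-r)(\zeta+1)}{(\zeta-p)(\zeta-p+1)}
=y+(p+1)(p-r)e_p-p(p-1-r)e_{p-1}.
\]
Thus the term $p=n+1$ of $I_{n+1}$ has coefficient $1$. For $k=n-p\ge0$, and
with $c_{n,-1}=0$, the $p$-th term has
\[
G=c_{n,p-1}e_{p-1}^{k+1}+c_{n,p}(f_pe_p^k-e_p^ky).
\]
Use \eqref{powers} and $(k+1)c_{n,p-1}=p(p-1-r)c_{n,p}$. The terms
$e_{p-1}e_p^k$ cancel, and the coefficient of $e_p^{k+1}$ is
\[
c_{n,p}\Bigl(k+(p+1)(p-r)-\frac{kp(p-1-r)}{k+1}\Bigr)
=c_{n,p}\frac{(n+1)(n-r)}{k+1}=c_{n+1,p}.
\]
This proves \eqref{claim}. The lemma follows since $c_{r+1,p}=0$ for $p\le r$.
\end{proof}

\section{Bosonization of level $\kappa$ modules}

Let $T$ be the disjoint union of the rays $T'=[0,\infty)$ and
$T''=\kappa+(-\infty,0]$. Order each ray by the real part, and put $T'$ before
$T''$. Let $t_0$ and $t_1$ be the first and the last point of $T$. In formulas,
points of $T$ are read as complex numbers, so $t_0$ has value $0$ and $t_1$ has
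value $\kappa$.

Starting from its finite end, cut each ray into segments $a=[\lo a,\up a]$ of
length $d_i$. Let $\Gamma_i$ be the ordered set of these segments, and
$\Gamma=\bigsqcup_i\Gamma_i$. For $i\ne j$ with $A_{ij}\neq0$, cut $T$ in the
same way into \emph{windows} of length $-2d_{ij}$. A window consists of
$|A_{ij}|$ segments of $\Gamma_i$, and also of $|A_{ji}|$ segments of
$\Gamma_j$. For $i=j$ the windows are the segments themselves.

For $a\in\Gamma_i$ and $b\in\Gamma_j$, write $a\prec b$, $a\sim b$ or
$a\succ b$ according as the window of $a$ precedes, equals or follows that of
$b$. If $A_{ij}=0$ we always write $a\prec b$. Define rational functions
$\omega_{ab}^{\sigma\tau}(x)$ $(\sigma,\tau=\pm)$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 &\omega_{ab}^{\pm\pm}(x)&\omega_{ab}^{\pm\mp}(x)\\ \hline
a\prec b&1&1\\
a\succ b&(x\pm d_{ij})/(x\mp d_{ij})&1\\
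a\sim b,\ i\neq j&\vep_{ij}/(x\mp d_{ij})&\vep_{ij}(x\mp m)\\
a=b&x(x\pm d_i)&(x\mp\lo a)^{-1}(x\mp\up a)^{-1}
\end{array}
\]
Here $m$ is the midpoint of the common window, and $\vep_{ij}=-\vep_{ji}=1$ for
$i<j$.

\begin{lemma}\label{table}
Let $a\in\Gamma_i$ and $b\in\Gamma_j$.
\begin{enumerate}
\item $(x\mp d_{ij})\omega_{ab}^{\pm\pm}(x)
=(x\pm d_{ij})\omega_{ba}^{\pm\pm}(-x)$, and this is a polynomial. Also
$\omega_{ab}^{+-}(x)=\omega_{ba}^{-+}(-x)$.
\item For an endpoint $t$ of $b$, the function
$\omega_{ab}^{\sigma+}(x)\omega_{ab}^{\sigma-}(x+t)$ depends on $b$ only
through $(j,t)$. It is $(x+\sigma d_{ij})/(x-\sigma d_{ij})$ for $t=t_0$, and
$1$ for $t=t_1$.
\item For an endpoint $t$ of $a$, the function
$\omega_{ab}^{+\sigma}(x)\omega_{ab}^{-\sigma}(x-t)$ depends on $a$ only
through $(i,t)$. It is $1$ for $t=t_0$. For $t=t_1$ it is
$\frac{x+d_{ij}}{x-d_{ij}}$ if $\sigma=+$, and
$\frac{x-\kappa-d_{ij}}{x-\kappa+d_{ij}}$ if $\sigma=-$.
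\end{enumerate}
\end{lemma}

\begin{proof}
(1) is read off from the table. The functions in (2) are as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
 &\sigma=+&\sigma=-\\ \hline
a\prec b&1&1\\
a\succ b&\dfrac{x+d_{ij}}{x-d_{ij}}&\dfrac{x+t-d_{ij}}{x+t+d_{ij}}\\
a\sim b,\ i\ne j&\dfrac{x+t-m}{x-d_{ij}}&\dfrac{x+m}{x+t+d_{ij}}\\
a=b&\dfrac{x(x+d_i)}{(x+t-\lo a)(x+t-\up a)}
&\dfrac{(x+t)(x+t-d_i)}{(x+\lo a)(x+\up a)}
\end{array}
\]
At the lower end of the window of $a$, that is, at $t=m+d_{ij}$ or $t=\lo a$,
the last two rows agree with the second. At its upper end, $t=m-d_{ij}$ or
$t=\up a$, they agree with the first. This proves (2). By (1), the function in
(3) equals $\omega_{ba}^{\sigma+}(-x)\omega_{ba}^{\sigma-}(-x+t)$ multiplied by
$\frac{x+d_{ij}}{x-d_{ij}}$ if $\sigma=+$, and by
$\frac{x-t-d_{ij}}{x-t+d_{ij}}$ if $\sigma=-$. So (3) follows from (2).
\end{proof}

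We realize the Fock space by functions of a classical field. Let $\cG$ be the
set of families $g=(g_a^+,g_a^-)_{a\in\Gamma}$ of nonzero rational functions
with the following properties. Only finitely many different functions occur.
For an endpoint $t$ of $a\in\Gamma_i$, the product
\begin{equation}\label{field}
g_{i,t}(u)=g_a^+(u)\,g_a^-(u-t)
\end{equation}
depends only on $(i,t)$. Finally, $g_{i,t_1}=1$. This is a group under
componentwise multiplication. Let $\cG_R$ be the subgroup where no $g_a^\pm$
has a zero or a pole in the strip $|\im u|\le R$. Let $\cE$ be the space of
complex functions defined on some $\cG_R$, two functions being identified if
they agree on $\cG_R$ for large $R$.

Put $g_a=g_a^-$ and $g_i=g_{i,t_0}$. Solving \eqref{field} gives, with products
over $b\in\Gamma_i$,
\begin{equation}\label{solve}
g_a^+(u)=
\begin{cases}
\dfrac{g_i(u)}{g_a(u-\lo a)}\displaystyle\prod_{b<a}
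\frac{g_b(u-\up b)}{g_b(u-\lo b)}&(a\subset T'),\\[3ex]
\dfrac{1}{g_a(u-\up a)}\displaystyle\prod_{b>a}
\frac{g_b(u-\lo b)}{g_b(u-\up b)}&(a\subset T'').
\end{cases}
\end{equation}
Hence any finitely many $g_b$ $(b\in\Gamma\sqcup I)$ can be prescribed freely,
the others being $1$. Let $\cP\subset\cE$ be the algebra generated by the
functions $g_b(x)^{\pm1}$ and $\partial^k\log g_b(x)$ $(x\in\nc,\ k>0)$. The
$g_b(x)$ and $\partial^k\log g_b(x)$ are algebraically independent, because
polynomials with no roots in a given strip are Zariski dense in each degree.
Writing
\begin{equation}\label{boson}
g_b(u)=e^{q_b}\exp\Bigl[\sum_{k>0}\frac{p_{b,k}}ku^k\Bigr],
\end{equation}
we see that $\cP$ contains the usual Fock space $\nc[p_{b,k},e^{\pm q_b}]$. On
that space the substitution $g_b(v)\mapsto(u-v)g_b(v)$ is the annihilation
operator
$u^{\partial/\partial q_b}\exp[-\sum_{k>0}u^{-k}\partial/\partial p_{b,k}]$.

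By Lemma \ref{table}(2), the functions $v\mapsto\omega_{ab}^{\sigma\tau}(u-v)$,
indexed by $(b,\tau)$, form an element $\Omega_a^\sigma(u)$ of $\cG$. It lies
in $\cG_R$ if $\im u>R+|\im\kappa|$. For $\Phi\in\cE$ and large $\im u$ we may
therefore define
\begin{align*}
(V_a^\pm(u)\Phi)(g)&=g_a^\pm(u)\,\Phi\bigl(g\,\Omega_a^\pm(u)\bigr),\\
(\Psi_{i,t}(u)\Phi)(g)&=g_{i,t}(u)\,
\Phi\bigl(g\,\Omega_a^+(u)\,\Omega_a^-(u-t)\bigr).
\end{align*}
In the second line $t$ is an endpoint of $a\in\Gamma_i$, and the choice of $a$
is irrelevant by Lemma \ref{table}(3). These operators are normally ordered
exponentials of free bosons, and the $\omega_{ab}^{\sigma\tau}$ are the
contractions of the $V_a^\pm$.

Finally, introduce the Gaussian weights
\[
w_a^\pm(u)=\exp\bigl[\pm(\lo a+\up a)u-\tfrac12\lo a\,\up a\,\bigr].
\]
For either endpoint $t$ of $a$ we have $(t-\lo a)(t-\up a)=0$, and so
\begin{equation}\label{gauss}
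w_a^+(u)\,w_a^-(u-t)=e^{t^2}.
\end{equation}

We say that a series of operators $Z(u)$ \emph{acts} on a subspace
$\cF\subset\cE$ if for each $\Phi\in\cF$ there is a $\rho$ with the following
property. For large $R$ and $g\in\cG_R$, the series $(Z(u)\Phi)(g)$ converges
for $\rho<\im u<R$ and continues holomorphically to
$\{|u|>\rho,\ |\im u|<R\}$, and its Laurent coefficients on $\rho<|u|<R$, as
functions of $g$, belong to $\cF$. These coefficients define linear operators
on $\cF$, the modes of $Z(u)$.

\begin{thm}[Bosonization at arbitrary level]\label{main}
Let $\gtg$ be any symmetrizable Kac--Moody algebra, let $\kappa\in\nc$, and let
$\varphi$ be rational. There is a space $\cF_{\kappa,\varphi}$, with
$\cP\subset\cF_{\kappa,\varphi}\subset\cE$, on which the currents
\begin{align*}
X_i^+(u)&=\sum_{a\in\Gamma_i}w_a^+(u)V_a^+(u),\\
X_i^-(u)&=d_i\sum_{a\in\Gamma_i,\ a\subset T'}w_a^-(u)V_a^-(u)
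+d_i\,e^{-\kappa^2}\varphi_i(u+\tfrac\kappa2)
\sum_{a\in\Gamma_i,\ a\subset T''}w_a^-(u)V_a^-(u),\\
H_i^+(u)&=\varphi_i(u)\Psi_{i,t_1}(u+\tfrac\kappa2),\qquad
H_i^-(u)=\Psi_{i,t_0}(u)
\end{align*}
act and define a $\cD Y_1(\gtg)$-module of level $\kappa$. The constant
function $1$ has highest weight $\varphi$.
\end{thm}

We begin with the correlation functions. Each term of each current has the form
$\Phi\mapsto w(u)\chi(g;u)\Phi(g\Omega(u))$, where $w$ is a scalar function and
$\chi$ is multiplicative in $g$. A product of $n$ such terms sends $\Phi\in\cP$
to
\begin{equation}\label{term}
\prod_kw_k(u_k)\chi_k(g;u_k)\ \prod_{k<l}\chi_l(\Omega_k(u_k);u_l)\ \
\Phi\bigl(g\,\Omega_1(u_1)\cdots\Omega_n(u_n)\bigr).
\end{equation}
The factors of the middle product are the contractions. They are the
$\omega_{ab}^{\sigma\tau}(u_k-u_l)$ or, when a current $H^\pm$ is involved,
they are given by Lemma \ref{table}(2),(3). For currents $Z_1,\dots,Z_n$, let
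$\langle Z_1(u_1)\cdots Z_n(u_n)\rangle$ be the sum of all terms \eqref{term}.
It depends on $\Phi$ and on $g\in\cG_R$, where $R$ is large.

\begin{lemma}\label{corr}
\begin{enumerate}
\item The series $\langle Z_1(u_1)\cdots Z_n(u_n)\rangle$ converges to a
meromorphic function on the domain $|\im u_k|<R$.
\item Relations \eqref{R1}--\eqref{R5} hold for adjacent currents inside
$\langle\ \rangle$, and neither side has a pole on a hyperplane
$u-v=\mathrm{const}$.
\item Inside $\langle\ \rangle$ we have $X_i^+(u)X_j^-(v)=X_j^-(v)X_i^+(u)$.
The polar part along the hyperplanes $u-v=\mathrm{const}$ is
\[
\delta_{ij}\Bigl\{\frac{H_i^+(v+\frac\kappa2)}{u-v-\kappa}
-\frac{H_i^-(v)}{u-v}\Bigr\}.
\]
\item All poles lie on $u_k\in S$ or $u_k-u_l\in S_0$. Here $S$ and $S_0$ are
finite sets independent of $g$, and $S_0$ depends only on the $d_{ij}$ and
$\kappa$.
\item For $i\ne j$ and $r=-A_{ij}$, the function
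\[
N=\prod_{k<l}\frac{u_k-u_l\mp d_i}{u_k-u_l}\prod_k(u_k-v\mp d_{ij})\
\langle X_i^\pm(u_1)\cdots X_i^\pm(u_{r+1})X_j^\pm(v)\cdots\rangle,
\]
where $1\le k,l\le r+1$, is symmetric in $u_1,\dots,u_{r+1}$. It has no poles
in the differences of $u_1,\dots,u_{r+1},v$, and it vanishes when
$u_k=v\pm(d_{ij}+(k-1)d_i)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_k$ be the segment used by the $k$-th factor, if there is one. Only
finitely many different functions occur as $\chi_k(g;u_k)$, and they are
holomorphic in the strip. Since $\Phi$ involves finitely many bosons, only
finitely many different functions occur as the last factor of \eqref{term}.
These and the $w_k$ have poles only for $u_k$ in a finite set $S$ independent
of $g$. Up to sign, each contraction is a quotient of monic polynomials of
degree at most $2$ in $u_k-u_l$. Their roots belong to a fixed closed discrete
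set and are $O(1+|\lo a_k|)$. Moreover
$\re(\lo a\,\up a)=|\lo a|^2+O(1+|\lo a|)$.

Hence, near any compact set, there is one product $Q$ of linear forms $u_k-s$
$(s\in S)$ and $u_k-u_l-t$ such that $Q$ times any term is holomorphic and is
bounded by
\begin{equation}\label{bound}
C\prod_k\exp\bigl(C|\lo a_k|-\tfrac12|\lo a_k|^2\bigr).
\end{equation}
This proves (1), and shows that residues can be taken term by term. We shall
also use the following fact:
\begin{itemize}
\item[$(*)$] if the functions $f_n$ are holomorphic and $Qf_n$ converges
locally uniformly, then so does $f_n$.
\end{itemize}
It follows from Cauchy's formula on small circles avoiding the zeros of $Q$.

(2) Interchanging two adjacent factors in \eqref{term} changes only their
mutual contraction. So \eqref{R5} follows from Lemma \ref{table}(1). By Lemma
\ref{table}(2),(3), the contraction is $1$ whenever $H^-$ stands on the left or
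$H^+$ on the right. With $x=u-v$, the remaining contractions are
\begin{gather*}
H_i^+(u)X_j^\pm(v):\ \frac{x\pm\frac\kappa2\pm d_{ij}}
{x\pm\frac\kappa2\mp d_{ij}},\qquad
X_j^\pm(v)H_i^-(u):\ \frac{x\mp d_{ij}}{x\pm d_{ij}},\\
H_i^+(u)H_j^-(v):\ \frac{x^2-(d_{ij}+\frac\kappa2)^2}
{x^2-(d_{ij}-\frac\kappa2)^2}.
\end{gather*}
These give \eqref{R1}--\eqref{R4}.

(3) The equality is again Lemma \ref{table}(1). A pole in $x=u-v$ occurs only
when the two currents use the same segment $a$, and then
\[
d_i\,\omega_{aa}^{+-}(x)=\frac1{x-\up a}-\frac1{x-\lo a}.
\]
By \eqref{gauss}, taking the residue at an endpoint $t$ of $a$ replaces the two
factors by $e^{t^2}\Psi_{i,t}(v+t)$ if $t=\up a$, and by its negative if
$t=\lo a$. On $T''$ there is the further factor
$e^{-\kappa^2}\varphi_i(v+\frac\kappa2)$. Every endpoint other than $t_0,t_1$
is the upper end of one segment and the lower end of the next, so its two
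residues cancel. The points $t_0$ and $t_1$ give the stated terms.

(4) At a generic point of a hyperplane $u_k-u_l=\mathrm{const}$, we can move
$Z_l$ next to $Z_k$ by (2) and (3), at the cost of a holomorphic invertible
factor. Then (2) and (3) show that there is no pole unless the constant lies in
a fixed finite set $S_0$.

(5) By (2), $N\prod_{k<l}(u_k-u_l)$ is antisymmetric in the $u_k$ and has no
poles in the differences. This gives the first two assertions. At a generic
point of the indicated locus every term of $N$ is holomorphic. By $(*)$ it is
enough to show that every term vanishes there.

Let $a_1,\dots,a_{r+1}\in\Gamma_i$ and $b\in\Gamma_j$ be the segments of a
term. If $a_k\ge a_{k+1}$ for some $k$, the term contains the factor
$u_k-u_{k+1}\pm d_i=0$. Otherwise $a_1<\dots<a_{r+1}$. A window contains only
$r$ segments of $\Gamma_i$, so $a_1\prec b$ or $a_{r+1}\succ b$. (For $r=0$ the
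first alternative holds by convention.) The term then contains the factor
$u_1-v\mp d_{ij}$ or $u_{r+1}-v\pm d_{ij}$, respectively. Both are zero, because
$2d_{ij}=-rd_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cF_{\kappa,\varphi}$ be spanned by the functions
\begin{equation}\label{vector}
\Phi'(g)=\oint_{|u_1|\gg\dots\gg|u_n|\gg0}u_1^{m_1}\cdots u_n^{m_n}\,
\langle Z_1(u_1)\cdots Z_n(u_n)\rangle\,du_1\cdots du_n
\end{equation}
for all $n\ge0$, all currents $Z_k$, all $m_k\in\nz$ and all $\Phi\in\cP$. The
innermost circle encloses $S$. By Lemma \ref{corr}(4), $\Phi'$ is defined on
some $\cG_{R_0}$ and does not depend on the radii.

Apply a current $Z(u)$ to $\Phi'$, with $\im u$ large. Each term of $Z(u)$
gives the integral \eqref{vector} at $g\Omega(u)\in\cG_{R_0}$, multiplied by
$w(u)\chi(g;u)$. The integrands are holomorphic near the torus of integration,
and their sum is a regrouping of the series
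$\langle Z(u)Z_1(u_1)\cdots Z_n(u_n)\rangle$. By \eqref{bound} and $(*)$ it
converges uniformly on the torus. Therefore
\[
(Z(u)\Phi')(g)=\oint u_1^{m_1}\cdots u_n^{m_n}\,
\langle Z(u)Z_1(u_1)\cdots Z_n(u_n)\rangle\,du_1\cdots du_n.
\]
By Lemma \ref{corr}(4), the right side is holomorphic for large $|u|$ in the
strip, and its Laurent coefficients again have the form \eqref{vector}. Thus
the currents act on $\cF_{\kappa,\varphi}$, and \eqref{vector} is a product of
modes applied to $\Phi$.

The current $H_i^-(u)$ is multiplication by $g_i(u)$, so it contains no
negative powers of $u$. The element $H_i^+(u)\Phi$ lies in $\cP\otimes\nc(u)$
and equals $\Phi$ at $u=\infty$. Moving $H_i^+(u)$ to the right by Lemma
\ref{corr}(2), we obtain $H_i^+(u)=1+O(u^{-1})$ on $\cF_{\kappa,\varphi}$.

We now apply the defining relations to $\Phi'$. For \eqref{R1}--\eqref{R5}, the
coefficients of the two sides are integrals of the same function over
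$|u|\gg|v|$ and over $|v|\gg|u|$. They agree, since this function has no poles
in $u-v$. For $X_i^+(u)X_j^-(v)$ the two integrals differ by the residues of
Lemma \ref{corr}(3), so that
\[
[x^+_{i,n},X_j^-(v)]=\delta_{ij}\bigl\{(v+\kappa)^nH_i^+(v+\tfrac\kappa2)
-v^nH_i^-(v)\bigr\}.
\]
This is \eqref{R6}.

For \eqref{R7}, take $d=\pm d_i$ in Lemma \ref{serre}. Then
$u_k-v\mp d_{ij}=d\zeta_k$ and $u_k-v\pm d_{ij}=d(\zeta_k-r)$. Let $N$ be as in
Lemma \ref{corr}(5), with the variables belonging to $\Phi'$ integrated out. By
Lemma \ref{corr}(2), the product in which $X_j^\pm(v)$ stands after
$X_i^\pm(u_1)\cdots X_i^\pm(u_s)$ equals
\[
\frac{d^{-r-1}N\Delta}
{\zeta_1\cdots\zeta_s(\zeta_{s+1}-r)\cdots(\zeta_{r+1}-r)}.
\]
So each coefficient of the left side of \eqref{R7}, applied to $\Phi'$, has the
form $\oint v^nI_{r+1}(PN)\,dv$, where $P$ is a symmetric Laurent polynomial in
the $u_k$. It vanishes by Lemmas \ref{serre} and \ref{corr}(5).

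Finally, $H_i^+(u)1=\varphi_i(u)$, and
$(X_i^+(u)1)(g)=\sum_aw_a^+(u)g_a^+(u)$ is holomorphic in the strip. Hence $1$
has highest weight $\varphi$.
\end{proof}

The link with \cite{IK} is provided by paths of finite length.

\begin{cor}\label{finite}
Suppose that $\kappa>0$ is an integer multiple of every $d_i$ and of every
nonzero $2d_{ij}$ with $i\ne j$. Replace $T$ by $[0,\kappa]$, and use only the
bosons $g_a$ $(a\in\Gamma)$ and the second line of \eqref{solve}. Then
\begin{gather*}
X_i^+(u)=\sum_{a\in\Gamma_i}V_a^+(u),\qquad
X_i^-(u)=d_i\sum_{a\in\Gamma_i}V_a^-(u),\\
H_i^+(u)=\Psi_{i,t_1}(u+\tfrac\kappa2),\qquad H_i^-(u)=\Psi_{i,t_0}(u)
\end{gather*}
define a module of level $\kappa$. If every constant added to a spectral
variable is multiplied by a formal $\hbar$, these formulas define an action of
$\cD Y_\hbar(\gtg)$ on $\nc[p_{a,k},e^{\pm q_a}][[\hbar]]$.
\end{cor}

\begin{proof}
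The interval $[0,\kappa]$ is a union of windows, so Lemma \ref{table} holds.
The sums are finite, and the proof above applies with all weights equal to $1$.
It also applies when $g_a$ is the formal series \eqref{boson}, if we work with
the coefficient of each monomial in the $p_{a,k}$ and $e^{\pm q_a}$. After
$\hbar$ is restored, these coefficients are rational functions of the $u_k$ and
$\hbar$. Formal products of currents are their expansions in the region
$|u_1|\gg\dots\gg|u_n|\gg|\hbar|$. The coefficients of such an expansion are
the integrals \eqref{vector}, so the relations hold formally. The $h_{i,n}$ are
defined because $H_i^\pm(u)\equiv1$ modulo $\hbar$.
\end{proof}

For $\gtg=\gtsl_2$ and $\kappa=d_1=1$ there is a single segment. Then
$X^\pm(u)$ are single exponentials, with the same contractions as in
\cite[Theorem 3.1]{IK} after the shift of Section 2. For any simple finite
dimensional $\gtg$, normalized by $\max d_i=1$, the corollary covers every
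positive integer level. At level $1$ it uses six bosons for $F_4$ and four for
$G_2$.

We return to the modules of Theorem \ref{main}, and identify the Yangian module
generated by the vacuum.

\begin{thm}[Bosonization of irreducible Yangian modules]\label{simple}
Assume that $\min(|A_{ij}|,|A_{ji}|)\le1$ for all $i\ne j$. For every
$\kappa\in\nc$ and every rational $\varphi$, the subspace
$Y\cdot1\subset\cF_{\kappa,\varphi}$ is the irreducible Yangian module of
highest weight $\varphi$.
\end{thm}

The hypothesis is the standing assumption of \cite[\S2]{GRW}. It holds in all
finite and simply laced types, and in all affine types but $A_1^{(1)}$. For
finite dimensional $\gtg$, every finite dimensional irreducible Yangian module
has a rational highest weight \cite{Dr}, and so occurs in this way.

\begin{proof}
Grade $\cP$ by the free abelian group on symbols $[b,x]$, giving $g_b(x)$ the
degree $[b,x]$ and the logarithmic derivatives the degree $0$. We call a degree
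a \emph{type}, and its image under $[b,x]\mapsto[b]$ its \emph{momentum}.

\emph{Step 1: expansion of vectors.}
By \eqref{R3} and \eqref{R6}, $Y\cdot1$ is spanned by the vectors
$x^-_{i_1,m_1}\cdots x^-_{i_n,m_n}1$ with $m_k\ge0$. For these, \eqref{vector}
can be integrated term by term, since no term has a pole on the torus.

A term which uses a segment of $T'$ contributes zero. Indeed, let $k$ be the
largest index with $a_k\subset T'$. Then $a_k\prec a_l$ for all $l>k$, so the
term is holomorphic in $u_k$ inside its circle.

The other terms are evaluated by iterated residues, starting with $u_n$. These
residues have bounded order and are taken at points of a fixed finite set. So a
linear combination $\xi$ of such vectors, with $n$ fixed, is an absolutely
convergent series
\begin{equation}\label{expand}
\xi=\sum_\mu\xi_\mu,\qquad \mu=[a_1,x_1]+\dots+[a_n,x_n],\quad a_k\subset T''.
\end{equation}
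The $x_k$ lie in a finite set. Each $\xi_\mu$ is a linear combination of
products $\prod_kg_{a_k}^{(l_k)}(x_k)$ with bounded $l_k$, whose coefficients
obey \eqref{bound}.

\emph{Step 2: uniqueness of expansions.}
Consider an absolutely convergent series of homogeneous elements of $\cP$.
Assume that all momenta are nonnegative combinations of segments, and that each
momentum occurs finitely often. We claim that if the sum is zero, so is its
component of each type.

Fix a finite set $B\subset\Gamma$ and replace $g_a^\pm$ by
$\lambda_a^{\mp1}g_a^\pm$. Here the $\lambda_a$ $(a\in B)$ are independent
points of the unit circle, and all other $\lambda_a$ equal one further point
$\lambda$ of it. This preserves $\cG_R$. The Fourier coefficients of degree $0$
in $\lambda$ are the finite sums of terms with a given momentum supported in
$B$. They must vanish, and the claim follows.

In particular $Y\cdot1$ is graded by $n$, and the $x^+_{i,m}$ $(m\ge0)$ lower
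$n$ by one. It remains to show that a vector $\xi\ne0$ with $n\ge1$ cannot be
killed by all of them. Then every nonzero submodule contains $1$.

\emph{Step 3: reduction to the existence of a pole.}
By the estimate \eqref{bound},
\[
X_i^+(u)\xi=\sum_{a\in\Gamma_i}\sum_\mu w_a^+(u)V_a^+(u)\xi_\mu
\]
is meromorphic in the strip, with poles of bounded order. A summand can have a
pole only at $u=x+\lo a$ or $u=x+\up a$, where $[a,x]$ occurs in $\mu$. The sum
has no poles for large $|u|$, so its poles lie in a finite set independent of
$g$. Every coefficient of a principal part is therefore a linear combination of
the $x^+_{i,m}\xi$ $(m\ge0)$. So it suffices to find one pole.

At a given point only finitely many $a$ contribute to the principal part. The
momentum of a contribution is that of $\mu$ with one $[a]$ removed. Thus Step 2
applies, and we may look at one type at a time.

\emph{Step 4: a pole that does not cancel.}
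Define the height of $[a,x]$ to be $\re\up a$, and extend additively. The
heights in \eqref{expand} form a discrete set which is bounded above. Choose
$\mu$ of maximal height with $\xi_\mu\ne0$. Among the symbols occurring in
$\mu$, choose $[a,x_0]$, with $a\in\Gamma_i$, such that $\re x_0+\frac12d_i$ is
maximal. Put $u_0=x_0+\up a$.

First, the function $\omega(u)=\prod_k\omega^{+-}_{aa_k}(u-x_k)$ has a pole at
$u_0$. The factor coming from $[a,x_0]$ has one. A factor vanishing at $u_0$
would come from a symbol $[b,x]$ with $b\in\Gamma_j$, $j\neq i$, $b\sim a$ and
$x=x_0+\up a-m$. Since $\up a-m\ge d_i+d_{ij}$, this would give
\[
\re x+\tfrac12d_j\ge\re x_0+\tfrac12d_i+\tfrac12(d_i+d_j+2d_{ij}).
\]
Our hypothesis gives $-2d_{ij}\le\max(d_i,d_j)$, so the last summand is
positive. This contradicts the choice of $[a,x_0]$.

Write $\xi_\mu=P\prod_kg_{a_k}(x_k)$, with $P$ a polynomial in the logarithmic
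derivatives. The substitution $g\mapsto g\Omega_a^+(u)$ multiplies the product
by $\omega(u)$. It translates the variables of $P$, which leaves the part of
top degree unchanged. So the result has a pole at $u_0$. The Taylor series of
$w_a^+(u)g_a^+(u)$ at $u_0$ is invertible. Hence $w_a^+(u)V_a^+(u)\xi_\mu$ has
a nonzero principal part at $u_0$, of type $\mu+\nu_a$, where $\nu_a$ is the
type of $g_a^+(u_0)$.

Suppose that another summand, indexed by $(a',\mu')$, has a nonzero principal
part of this type. Then $a'\neq a$, $a'\subset T''$ and
$\mu'=\mu+\nu_a-\nu_{a'}$. For consecutive segments $b<b'$ of $\Gamma_i$ with
common endpoint $t$, equation \eqref{field} gives
\[
\nu_b-\nu_{b'}=[b',u_0-t]-[b,u_0-t].
\]
If $a'>a$, then $\mu'$ has greater height than $\mu$, so $\xi_{\mu'}=0$. If
$a'<a$, then $[a,u_0-\lo a]=[a,x_0+d_i]$ has coefficient $-1$ in
$\nu_a-\nu_{a'}$. As $\mu'$ has nonnegative coefficients, this symbol occurs in
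$\mu$, contrary to the choice of $[a,x_0]$. So there is no such summand, and
$X_i^+(u)\xi$ has a pole at $u_0$.
\end{proof}

\section{Discussion}

We have extended the level $1$ bosonization of \cite{IK} to all symmetrizable
Kac--Moody algebras, all complex levels and all rational highest weights. Under
the hypothesis of Theorem \ref{simple}, we have also shown that the vacuum
generates the irreducible Yangian module.

The modules $\cF_{\kappa,\varphi}$ differ in kind from the deformed Wakimoto
modules of \cite{Ko},\cite{HZD},\cite{DHHZ}, which use finitely many bosons.
Our series converge because the points of $T$ go to infinity, and this has no
meaning in the $\hbar$-adic topology. Outside the range of Corollary
\ref{finite} we therefore make no claim about formal $\hbar$ or about a
classical limit. We have not decided whether finitely many bosons can suffice
at an irrational level when $\gtg$ is of indefinite type.

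Three further questions are left open. The first is the structure of
$\cF_{\kappa,\varphi}$ over the whole double; we do not claim that it is
irreducible. The second is to find a version of Theorem \ref{simple} for the
remaining Cartan matrices, where we obtain the irreducible module only as a
quotient of $Y\cdot1$. The third is to bosonize on these spaces the
intertwiners of types I and II, as is done at level $1$ in \cite{IK}.

\end{document}
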